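\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xnr}{\mathfrak{X}_{\mathfrak{nr}}}
\newcommand{\triple}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}
\newtheorem{ques}[teor]{Question}
\theoremstyle{definition}
\newtheorem{remark}[teor]{Remark}

\begin{document}

\title[Light groups and dentable orbits]{Light groups, dentable orbits and Banach spaces without $c_0$}
\author{Claude}
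\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space contains no copy of $c_0$ if and only if every bounded group of compact, or more generally Radon-Nikod\'ym, perturbations of the identity is light. We also prove that a bounded group on a separable space preserves an equivalent LUR norm if and only if its orbits are dentable. These results extend theorems of Megrelishvili, of Lancien, and of Antunes, Ferenczi, Grivaux and Rosendal. They answer two questions of the latter authors; in particular, lightness of all bounded groups does not imply the Point of Continuity Property. Finally, we construct a non-separable reflexive space with no isometry invariant strictly convex or Kadec renorming.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to identify what prevents a bounded group of isomorphisms of a Banach space from being light, or from preserving a locally uniformly rotund (LUR) norm. We find two obstructions: copies of $c_0$ in the space, and orbits which are not dentable.

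\subsection{Light groups}
Banach spaces are real, and renormings are equivalent norms. A subgroup $G$ of the group $\GL(X)$ of isomorphisms of $X$ is \emph{light} if the weak and strong operator topologies (WOT and SOT) agree on $G$. It is \emph{orbitwise light} if the weak and norm topologies agree on each orbit $Gx$; this implies that it is light. Both notions are due to Megrelishvili.

Two theorems give lightness under an assumption on the space. Megrelishvili \cite{M} proved that every bounded group on a space with the Point of Continuity Property (PCP) is light. By a theorem of Lancien \cite{L}, every bounded group on a separable space with the Radon-Nikod\'ym Property (RNP) preserves an LUR renorming. In the opposite direction, Antunes, Ferenczi, Grivaux and Rosendal \cite[Theorem 4.6]{AFGR} showed that every separable space containing $c_0$ carries a bounded cyclic group which is not light.

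The absence of $c_0$ does not make all bounded groups light, as the isometry group of $L_1[0,1]$ shows \cite[Proposition 5.2]{AFGR}. It turns out, however, to be exactly the right condition once the PCP and the RNP are transferred from the space to the operators $g-\Id$.

\begin{defin}
Let $S$ be a bounded operator on $X$. We call $S$ a \emph{PC operator} if, for every $\eps>0$, every non-empty bounded set $A\subset X$ has a non-empty relatively weakly open subset $U$ with $\diam S(U)\le\eps$. We call $S$ a \emph{Radon-Nikod\'ym (RN) operator} if $(SM_n)$ converges in norm almost surely for every uniformly bounded $X$-valued martingale $(M_n)$.
\end{defin}

An operator which factors through a space with the PCP is a PC operator, and one which factors through a space with the RNP is an RN operator (see \cite{DU} for martingale convergence). Weakly compact operators factor through reflexive spaces \cite{DFJP}, so they belong to both classes. We say that $G$ is a \emph{group of PC perturbations of the identity} if $g-\Id$ is a PC operator for all $g\in G$, and similarly for other classes of operators. A bounded set is \emph{dentable} if it has slices of arbitrarily small diameter.

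\begin{teor}\label{main}
For any Banach space $X$, the following are equivalent.
\begin{enumerate}[\rm (a)]
\item $X$ contains no isomorphic copy of $c_0$.
\item Every bounded group of PC perturbations of the identity is orbitwise light.
\item Every bounded group of RN perturbations of the identity has dentable orbits.
\item Every bounded cyclic group of nuclear perturbations of the identity is light.
\item Every SOT-discrete bounded group of compact perturbations of the identity is finite.
\end{enumerate}
If $X$ is separable, they are also equivalent to:
\begin{enumerate}[\rm (a)]
\item[\rm (f)] Every bounded group of RN perturbations of the identity preserves an LUR renorming of $X$.
\end{enumerate}
\end{teor}

Spaces with the PCP or the RNP do not contain $c_0$. Hence (a)$\Rightarrow$(b) contains Megrelishvili's theorem, and (a)$\Rightarrow$(f) contains Lancien's. The equivalence of (a) and (d) removes separability from \cite[Theorem 4.6]{AFGR} and provides its converse. Question 8.4 of \cite{AFGR} asks whether a reflexive space can carry an infinite SOT-discrete bounded group of finite rank perturbations of the identity. By (a)$\Rightarrow$(e), it cannot.

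The idea of obtaining a copy of $c_0$ from almost additive increments of a bounded orbit goes back to Kadets' theorem on integrals of almost periodic functions \cite{K}. See Basit \cite{B} for functions on groups, and Farkas \cite{F} for a characterization of separable spaces without $c_0$ by compactness of orbits of a single operator. The main new point here is a resampling argument for martingales, which requires neither commutativity nor compactness.

\subsection{The converse to Megrelishvili's theorem}
Question 8.6 of \cite{AFGR} asks whether the PCP characterizes the spaces on which all bounded groups are light. It is shown there that this is so among spaces with an unconditional basis. Applying Theorem \ref{main} to a space constructed by Argyros and Motakis \cite{AM}, we obtain a negative answer in general.

\begin{teor}\label{converse}
There is a Banach space $X$ with separable dual such that no infinite-dimensional closed subspace of $X$ has the PCP, while every bounded subgroup of $\GL(X)$ preserves an LUR renorming, and is therefore light.
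\end{teor}

\subsection{Invariant LUR renormings}
A norm is \emph{LUR} at a point $x$ of its unit sphere if $y_k\to x$ whenever $\|y_k\|=1$ and $\|x+y_k\|\to2$. It is \emph{Kadec} at $x$ if every net in the sphere which converges weakly to $x$ converges in norm. By \cite[Theorem 2.3]{AFGR}, a group which preserves an LUR norm is light, and the isometry group of $C[0,1]$ shows that the converse fails. We give a necessary and sufficient condition.

\begin{teor}\label{LUR}
Let $X$ be separable and let $G\leqslant\GL(X)$ be bounded. Then $X$ has a $G$-invariant LUR renorming if and only if every orbit of $G$ is dentable.
\end{teor}

In fact we construct one invariant norm which is LUR, Kadec or rotund at every point where some invariant norm is so (Theorem \ref{best}). Invariant strictly convex norms have been studied by Doucha \cite{D} and by Dantas and Doucha \cite{DD}. The closest earlier result is \cite[Theorem 3.1]{DD}: a separable space has a $G$-invariant strictly convex renorming if and only if each $x$ is an extreme point of $\overline{\conv}(\pm Gx)$.

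\subsection{The role of the RNP and of separability}
Our last theorem shows that the hypotheses in (f) are needed, and that this is already the case in Lancien's theorem.

\begin{teor}\label{examples}
\begin{enumerate}[\rm (1)]
\item The predual of the James tree space, which is separable and has the PCP, carries a bounded group which preserves no strictly convex renorming.
\item There is a reflexive space of density $\aleph_1$ on which no isometry invariant renorming is strictly convex or Kadec.
\end{enumerate}
\end{teor}

Every reflexive space has an LUR renorming \cite{T}, and all its bounded subsets are dentable. Thus Theorem \ref{LUR} fails for non-separable spaces, even if one assumes that the space has an LUR renorming.

\section{LUR renormings and dentable orbits}

Throughout the paper, when $G$ is bounded we replace the norm by $\sup_{g\in G}\|gx\|$, so that $G$ acts by isometries. We write $C(x)=\overline{\conv}(Gx)$. A \emph{slice} of a bounded set $A$ is a set $\{y\in A: f(y)>\sup_Af-\delta\}$, where $f\in X^*$, $\|f\|=1$ and $\delta>0$. We begin with some standard observations.

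\begin{lemma}\label{dent}
Let $G\leqslant\GL(X)$ be bounded and let $x\in X$.
\begin{enumerate}[\rm (1)]
\item If $Gx$ is dentable, then $C(x)$ is dentable, and the weak and norm topologies agree on $Gx$.
\item If $Gx$ is not dentable, then $x\in\overline{\conv}\{y\in Gx:\|y-x\|\ge\eps\}$ for some $\eps>0$.
\item If some $G$-invariant renorming is LUR at $x$, then $Gx$ is dentable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S=\{y\in Gx:f(y)>s-\delta\}$ be a slice of diameter at most $\eps$, where $s=\sup_{Gx}f$, and let $0<\eta<1$. If $y$ is a convex combination of points of $Gx$ and $f(y)>s-\eta\delta$, then the points outside $S$ carry total weight less than $\eta$. So $y$ is within $\eta\diam(Gx)$ of $\conv S$. By density, the slice $\{y\in C(x):f(y)>s-\eta\delta\}$ has diameter at most $\eps+2\eta\diam(Gx)$. For the second assertion, the sets $gS$, $g\in G$, are relatively weakly open, have diameter at most $\eps$, and cover $Gx$.

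(2) If $x$ does not belong to this closed convex hull, the Hahn-Banach theorem gives a slice of $Gx$ of diameter at most $2\eps$.

(3) Let $f$ be a norming functional at $x$ for this renorming. If $y_k\in Gx$ and $f(y_k)\to f(x)$, the LUR property gives $y_k\to x$. So $f$ defines arbitrarily small slices of $Gx$.
\end{proof}

The following theorem contains Theorem \ref{LUR}, since the conditions on $Gx$ and $C(x)$ below do not change when $x$ is multiplied by a positive scalar. Part (iii) is a pointwise version of the result of Dantas and Doucha quoted above. Series of squares of convex functions attached to a countable family of convex sets are a standard tool in LUR renorming; see \cite{L,R}.

\begin{teor}\label{best}
Let $X$ be separable and let $G\leqslant\GL(X)$ be bounded. There is a $G$-invariant renorming $\triple\cdot$ of $X$ such that, for every $x$ with $\triple x=1$:
\begin{enumerate}[\rm (i)]
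\item $\triple\cdot$ is LUR at $x$ if and only if $Gx$ is dentable;
\item $\triple\cdot$ is Kadec at $x$ if and only if $x$ is a point of weak-to-norm continuity of $C(x)$;
\item $x$ is an extreme point of the unit ball of $\triple\cdot$ if and only if it is an extreme point of $C(x)$.
\end{enumerate}
The ``only if'' parts hold for every $G$-invariant renorming.
\end{teor}

\begin{proof}
For any invariant renorming, $C(x)$ lies in the unit ball. This gives the ``only if'' parts of (ii) and (iii); for (ii), note that the norms of a net in the ball converging weakly to $x$ tend to $1$. For (i), use Lemma \ref{dent}(3).

We now define the norm. Fix a countable dense set $Q\subset X$. For $u\in Q$ and rational $r,\eps>0$, put $C(u,r)=C(u)+rB_X$ and
\[
D(u,r,\eps)=\conv\Big\{\frac{y+z}2: y,z\in C(u,r),\ \|y-z\|\ge\eps\Big\}.
\]
Let $(\varphi_n)$ enumerate the distance functions to the sets $C(u)$ and to the non-empty sets $D(u,r,\eps)$. These functions are convex, $1$-Lipschitz and $G$-invariant. Choose $a_n>0$ with $\sum a_n(1+\varphi_n(0))^2<\infty$, and set
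\[
F(y)=\|y\|^2+\sum_na_n\big(\varphi_n(y)^2+\varphi_n(-y)^2\big).
\]
The function $F$ is convex, even, $G$-invariant and Lipschitz on bounded sets. Let $c=F(0)+1$. Then $\{F\le c\}$ is the unit ball of a $G$-invariant renorming $\triple\cdot$, whose unit sphere is $\{F=c\}$.

We use two facts. First, if $\psi\ge0$ is convex and $m=(y+z)/2$, then
\begin{equation}\label{defect}
\frac{\psi(y)^2+\psi(z)^2}2-\psi(m)^2=\Big(\frac{\psi(y)-\psi(z)}2\Big)^2+\Big[\Big(\frac{\psi(y)+\psi(z)}2\Big)^2-\psi(m)^2\Big],
\end{equation}
and both terms on the right are non-negative. Second, the Hausdorff distance between $C(u)$ and $C(x)$ is at most $\|u-x\|$. As $Q$ is dense, it follows that for any net $(y_\alpha)$,
\begin{equation}\label{near}
\varphi_n(y_\alpha)\to\varphi_n(x)\text{ for all }n\quad\Longrightarrow\quad\dist(y_\alpha,C(x))\to0.
\end{equation}

(i) Suppose that $Gx$ is dentable, that $\triple{y_k}=1$, and that the midpoints $m_k=(x+y_k)/2$ satisfy $\triple{m_k}\to1$. Then $F(m_k)\to c=F(x)=F(y_k)$. Applying \eqref{defect} to each term of $F$, we get
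\begin{equation}\label{conv}
\varphi_n(y_k)\to\varphi_n(x)\quad\text{and}\quad\varphi_n(m_k)\to\varphi_n(x)\quad\text{for all }n.
\end{equation}
If $(y_k)$ does not tend to $x$, we may assume that $\|y_k-x\|\ge\eps$ for all $k$, with $\eps>0$ rational. By Lemma \ref{dent}(1), there is a slice $S=\{y\in C(x):f(y)>s-\delta\}$ of diameter less than $\eps/2$, where $\|f\|=1$ and $s=\sup_{Gx}f$. Choose a rational $0<r<\min(\eps,\delta)/8$ and $u\in Q$ with $\|u-x\|<r$. Write $D=D(u,r,\eps)$.

Since $\dist(x,C(u))<r$, \eqref{conv} shows that $x$ and $y_k$ belong to $C(u,r)$ for large $k$. Then $m_k\in D$, and \eqref{conv} gives $x\in\overline D$. As $D$ is $G$-invariant, $\sup_Df\ge s$.

On the other hand, let $y,z\in C(u,r)$ with $\|y-z\|\ge\eps$. Choose $y',z'\in C(x)$ within $2r$ of $y,z$ respectively. Then $\|y'-z'\|>\eps/2$, so one of $y',z'$ lies outside $S$. Hence
\[
f\Big(\frac{y+z}2\Big)\le s-\frac\delta2+2r\le s-\frac\delta4.
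\]
Thus $\sup_Df\le s-\delta/4$, a contradiction.

(ii) Let $(y_\alpha)$ be a net in the unit sphere which converges weakly to $x$. The functions $a_n\varphi_n^2$ and $F-a_n\varphi_n^2$ are convex and continuous, hence weakly lower semicontinuous. Since $F(y_\alpha)=F(x)$, this forces $\varphi_n(y_\alpha)\to\varphi_n(x)$. By \eqref{near}, there are $y'_\alpha\in C(x)$ with $\|y_\alpha-y'_\alpha\|\to0$. They converge weakly to $x$. If $x$ is a point of continuity of $C(x)$, they converge in norm, and so does $(y_\alpha)$.

(iii) If $x=(y+z)/2$ with $y,z$ in the unit ball, then $F(y)=F(z)=F(x)$. By \eqref{defect}, $\varphi_n(y)=\varphi_n(z)=\varphi_n(x)$ for all $n$, and by \eqref{near}, $y,z\in C(x)$. So $y=z$ if $x$ is extreme in $C(x)$.
\end{proof}

\section{Bounded groups on spaces containing $c_0$}

Following \cite{AFGR}, we call $x$ a \emph{distinguished point} for $G$ if $\inf_{g\ne\Id}\|gx-x\|>0$. A group with such a point is SOT-discrete. The proof of \cite[Theorem 4.6]{AFGR} uses a diagonal rotation, and needs separability to make $c_0$ complemented. Perturbing the identity by compact operators makes a projection unnecessary.

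\begin{prop}\label{c0}
Let $X$ be any Banach space containing a copy of $c_0$. There is $T\in\GL(X)$, with $T-\Id$ nuclear, which generates an infinite bounded group with a distinguished point, and such that $T^{2^m}\to\Id$ in the WOT. In particular, this group is not light.
\end{prop}

\begin{proof}
Regard the spaces $c(\C)\subset\ell_\infty(\C)$ of convergent and bounded complex sequences as real spaces. As $c(\C)\simeq c_0$, there is an isomorphic embedding $J:c(\C)\to X$. Applying the Hahn-Banach theorem to the real and imaginary parts of the coordinates, we obtain a bounded operator $V:X\to\ell_\infty(\C)$ such that $VJ$ is the inclusion.

For a sequence $\lambda=(\lambda_n)_{n\ge1}$ of unimodular numbers tending to $1$, define
\[
T_\lambda x=x+J\big((\lambda-\mathbf 1)Vx\big),
\]
where products are taken coordinatewise and $\mathbf 1=(1,1,\dots)$. We have $VT_\mu x=\mu Vx$, and therefore $T_\lambda T_\mu=T_{\lambda\mu}$. Moreover $\|T_\lambda\|\le1+2\|J\|\|V\|$. So the $T_\lambda$ form a bounded group.

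Take $\lambda_n=\exp(2\pi i/2^n)$ and $T=T_\lambda$. Since $\sum|\lambda_n-1|<\infty$, the operator $T-\Id$ is nuclear. If $k$ is an odd multiple of $2^a$, then $\lambda_{a+1}^k=-1$. Hence $x_0=J\mathbf 1$ satisfies
\[
\|T^kx_0-x_0\|=\|J(\lambda^k-\mathbf 1)\|\ge2/\|J^{-1}\|\quad\text{for all }k\ne0.
\]
Finally, for each $x\in X$ the vectors $(\lambda^{2^m}-\mathbf 1)Vx$ are bounded in $c_0(\C)$, and their first $m$ coordinates vanish. So they tend weakly to $0$, and $T^{2^m}x\to x$ weakly.
\end{proof}

\begin{remark}\label{finiterank}
Consider instead the $T_\lambda$ with $\lambda_n=\pm1$, and $\lambda_n=1$ eventually. The same computations show that they form an infinite bounded group of finite rank perturbations of the identity which has a distinguished point and is not light.
\end{remark}

\section{Bounded groups on spaces not containing $c_0$}

We shall use the following form of a theorem of Bessaga and Pe\l czy\'nski \cite{BP}:
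\begin{itemize}
\item[(BP)] if $(d_n)$ is a sequence in $X$ such that $\inf_n\|d_n\|>0$ and the sums $\sum_{n\in I}d_n$ over finite sets $I$ are uniformly bounded, then $X$ contains a copy of $c_0$.
\end{itemize}
It implies that a finite direct sum of spaces without $c_0$ does not contain $c_0$.

\begin{lemma}\label{nested}
Let $U_0\supset U_1\supset\cdots$ be non-empty bounded subsets of $X$, let $h_n\in\GL(X)$, and let $\eps>0$. Suppose that, for all $n\ge1$,
\[
h_nU_n\subset U_{n-1},\qquad\diam(h_n-\Id)(U_n)\le2^{-n},\qquad\inf_{z\in U_n}\|h_nz-z\|\ge\eps.
\]
Then $X$ contains a copy of $c_0$.
\end{lemma}

\begin{proof}
Pick $d_n\in(h_n-\Id)(U_n)$, so that $\|d_n\|\ge\eps$. Given $0=n_0<n_1<\dots<n_r$, choose $z_r\in U_{n_r}$ and put $z_{i-1}=h_{n_i}z_i$ for $i=r,\dots,1$. Then $z_i\in U_{n_i}$ for every $i$, and
\[
z_0-z_r=\sum_{i=1}^r(h_{n_i}-\Id)z_i.
\]
The $i$-th term is within $2^{-n_i}$ of $d_{n_i}$. Hence $\|\sum_id_{n_i}\|\le\diam U_0+1$, and (BP) applies.
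\end{proof}

\begin{teor}\label{PC}
If $X$ does not contain $c_0$, every bounded group $G$ of PC perturbations of the identity on $X$ is orbitwise light.
\end{teor}

\begin{proof}
Suppose that the weak and norm topologies differ on an orbit $U_0$. Since $G$ acts transitively on $U_0$ by linear isometries, there is $\eps>0$ such that every weak neighbourhood of every $y\in U_0$ contains a point $hy$, $h\in G$, with $\|hy-y\|>\eps$.

Given a non-empty relatively weakly open set $U_{n-1}\subset U_0$, we can therefore choose $h_n\in G$ such that
\[
W_n=\{z\in U_{n-1}:h_nz\in U_{n-1},\ \|h_nz-z\|>\eps\}
\]
is non-empty. This set is relatively weakly open in $U_0$, because the norm is weakly lower semicontinuous. As $h_n-\Id$ is a PC operator, $W_n$ has a non-empty relatively weakly open subset $U_n$ with $\diam(h_n-\Id)(U_n)\le2^{-n}$. Lemma \ref{nested} now gives a copy of $c_0$ in $X$.
\end{proof}

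For discrete groups, we replace weakly open sets by members of an idempotent ultrafilter, as in the Galvin-Glazer proof of Hindman's theorem.

\begin{teor}\label{discrete}
If $X$ does not contain $c_0$, every SOT-discrete bounded group $G$ of compact perturbations of the identity on $X$ is finite.
\end{teor}

\begin{proof}
Passing to the diagonal action on a finite power of $X$, we may assume that $G$ has a distinguished point $x$. Let $\eps=\inf_{g\ne\Id}\|gx-x\|$. For $h\ne\Id$ and $w\in G$ we have $\|hwx-wx\|=\|w^{-1}hwx-x\|\ge\eps$.

If $G$ is infinite, there is a non-principal ultrafilter $p$ on $G$ such that $\{h\in G:h^{-1}A\in p\}\in p$ whenever $A\in p$ (see \cite{HS}). Put $A_0=G$. Given $A_{n-1}\in p$, choose $h_n\ne\Id$ with $h_n^{-1}A_{n-1}\in p$. Since $h_n-\Id$ is compact, $G$ is a finite union of sets $E$ with $\diam(h_n-\Id)(Ex)\le2^{-n}$. One of them, say $E_n$, belongs to $p$. Put $A_n=A_{n-1}\cap h_n^{-1}A_{n-1}\cap E_n$. The sets $U_n=A_nx$ satisfy the hypotheses of Lemma \ref{nested}, a contradiction.
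\end{proof}

We turn to dentability. Slices are not stable under intersections, so the proof of Theorem \ref{PC} does not apply. We run a random walk on the orbit instead, and produce the group elements by resampling one of its steps. The conclusion will come from the next lemma, which is a form of Kadets' argument.

\begin{lemma}\label{cocycle}
Let $H\leqslant\GL(X)$, and let $b:H\to X$ be a bounded map such that $b(gh)=b(g)+gb(h)$ for all $g,h\in H$. Suppose that there are $k_j\in H$ with $\inf_j\|b(k_j)\|>0$ and $\|(h-\Id)b(k_j)\|\to0$ for every $h\in H$. Then $X$ contains a copy of $c_0$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $\|(h-\Id)b(k_j)\|\le2^{-j}$ for each of the finitely many products $h=k_{i_1}\cdots k_{i_s}$ with $i_1<\dots<i_s<j$. For $j_1<\dots<j_r$ we have
\[
b(k_{j_1}\cdots k_{j_r})=\sum_{i=1}^rk_{j_1}\cdots k_{j_{i-1}}b(k_{j_i}).
\]
Hence $\|\sum_ib(k_{j_i})\|\le\sup_H\|b\|+1$, and (BP) applies.
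\end{proof}

\begin{teor}\label{RN}
If $X$ does not contain $c_0$, every bounded group $G$ of RN perturbations of the identity on $X$ has dentable orbits.
\end{teor}

\begin{proof}
Suppose that $\|x\|=1$ and that $Gx$ is not dentable. By Lemma \ref{dent}(2), there are $\eps>0$ and finitely supported probability measures $\mu_n$ on $G$ such that
\[
\Big\|\sum_g\mu_n(g)\,gx-x\Big\|\le2^{-n},\qquad\|gx-x\|\ge\eps\ \text{ whenever }\mu_n(g)>0.
\]
Let $H$ be the countable group generated by their supports. Let $g_1,g_1',g_2,g_2',\dots$ be independent random variables, with $g_n$ and $g_n'$ of law $\mu_n$. Let $\mathcal F_n$ be the $\sigma$-algebra generated by $g_k,g_k'$ for $k\le n$. Put $w_0=\Id$, $w_m=g_1\cdots g_m$ and $M_m=w_mx$. Then
\begin{equation}\label{quasi}
\|\E(M_m\mid\mathcal F_{m-1})-M_{m-1}\|\le2^{-m}.
\end{equation}

\emph{Step 1: a random cocycle.} By \eqref{quasi}, $(M_m)$ is the sum of a uniformly bounded martingale and a uniformly convergent sequence. For $h\in H$ the operator $h-\Id$ is RN, so
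\[
b(h)=\lim_m(h-\Id)M_m
\]
exists almost surely, and in $L_1$ by dominated convergence. Since $H$ is countable and $gh-\Id=(g-\Id)+g(h-\Id)$, almost surely we have
\begin{equation}\label{coc}
\|b(h)\|\le2\quad\text{and}\quad b(gh)=b(g)+gb(h)\quad\text{for all }g,h\in H.
\end{equation}

\emph{Step 2: resampling.} Define $M_m^{(n)}$ like $M_m$, with $g_n$ replaced by $g_n'$. The process $(M^{(n)}_m)_m$ has the same law as $(M_m)_m$, and it satisfies \eqref{quasi}. We have $M_m^{(n)}=M_m$ for $m<n$, and
\[
M_m^{(n)}=h_nM_m\ \text{ for }m\ge n,\qquad\text{where }h_n=w_{n-1}g_n'w_n^{-1}\in H.
\]
Therefore, almost surely,
\[
d_n:=b(h_n)=\lim_m\big(M_m^{(n)}-M_m\big).
\]
By \eqref{quasi}, $\E(d_n\mid\mathcal F_n)$ is within $2\cdot2^{-n}$ of $M_n^{(n)}-M_n=w_{n-1}(g_n'x-g_nx)$. Using Jensen's inequality, and then averaging over $g_n'$, we obtain
\begin{equation}\label{large}
\E\|d_n\|\ge\E\|g_n'x-g_nx\|-2\cdot2^{-n}\ge\E\|x-g_nx\|-3\cdot2^{-n}\ge\eps-3\cdot2^{-n}.
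\end{equation}
Now fix $h\in H$. The two processes have the same law and agree at time $n-1$, so
\begin{equation}\label{small}
\begin{split}
\E\|(h-\Id)d_n\|&\le2\lim_m\E\|(h-\Id)(M_m-M_{n-1})\|\\
&=2\,\E\|b(h)-(h-\Id)M_{n-1}\|\xrightarrow[n\to\infty]{}0.
\end{split}
\end{equation}

\emph{Step 3: choosing a sample point.} By \eqref{small} and a diagonal argument, there is a subsequence $(n_j)$ such that, almost surely, $(h-\Id)d_{n_j}\to0$ for all $h\in H$. Since $\|d_n\|\le2$, \eqref{large} and Fatou's lemma give $\E\limsup_j\|d_{n_j}\|\ge\eps$. Hence there is a sample point at which \eqref{coc} holds, $\limsup_j\|b(h_{n_j})\|\ge\eps$, and $(h-\Id)b(h_{n_j})\to0$ for all $h\in H$. Lemma \ref{cocycle}, applied to a subsequence of $(h_{n_j})$ at this point, gives a copy of $c_0$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{PC}, \ref{RN} and \ref{discrete} show that (a) implies (b), (c) and (e). Clearly (b) implies (d). For separable $X$, (c) implies (f) by Theorem \ref{LUR}.

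If (a) fails, the group of Proposition \ref{c0} consists of nuclear perturbations of the identity. It is infinite, SOT-discrete and not light, so (b), (d) and (e) fail. By Lemma \ref{dent}, it has an orbit which is not dentable and it preserves no LUR renorming. So (c) and (f) fail too.
\end{proof}

\section{Spaces without the PCP on which all bounded groups are light}

\begin{prop}\label{few}
Let $X$ be a separable space not containing $c_0$, on which every operator is the sum of a multiple of the identity and an RN operator. Then every bounded group $G\leqslant\GL(X)$ preserves an LUR renorming.
\end{prop}

\begin{proof}
It is immediate from the definition that the RN operators form a two-sided ideal. If this ideal contains $\Id$, Theorem \ref{main} applies directly.

Otherwise, for each operator $T$ there is a unique scalar $\chi(T)$ such that $T-\chi(T)\Id$ is RN, and $\chi$ is multiplicative. Since $T-\chi(T)\Id$ is not invertible, $|\chi(T)|\le\|T\|$. So $\chi(G)$ is a bounded multiplicative subgroup of $\R\setminus\{0\}$, that is, $\chi(G)\subset\{-1,1\}$. Then $\{\chi(g)g:g\in G\}$ is a bounded group of RN perturbations of the identity. By Theorem \ref{main} it preserves an LUR renorming, which is also $G$-invariant.
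\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Argyros and Motakis \cite{AM} construct an infinite-dimensional space $\Xnr$ with the following properties: its dual is isomorphic to $\ell_1$; it does not contain $c_0$; each of its infinite-dimensional closed subspaces fails the PCP; and every operator on it is a multiple of the identity plus a compact operator. By Proposition \ref{few}, every bounded group on $\Xnr$ preserves an LUR renorming. By Lemma \ref{dent}, such a group is orbitwise light.
\end{proof}

\begin{remark}
Proposition \ref{few} also applies to $\Xnr\oplus Y$ for every separable space $Y$ with the RNP. Indeed, three of the four entries in the matrix of an operator on this sum factor through $Y$. So the converse to Megrelishvili's theorem also fails for spaces with many isometries, such as $\Xnr\oplus\ell_2$.
\end{remark}

\section{Spaces with no invariant strictly convex renorming}

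In this section we prove Theorem \ref{examples}.

\subsection{A separable space with the PCP}
Let $\mathcal T$ be a tree in which a relation of parent and child is given along each edge. A \emph{segment} is a finite path in which each vertex is the parent of the next. The space $JT(\mathcal T)$ is the completion of $c_{00}(\mathcal T)$ under the norm
\[
\|u\|=\sup\Big(\sum_i\Big(\sum_{t\in S_i}u(t)\Big)^2\Big)^{1/2},
\]
the supremum being over finite families of disjoint segments $S_i$. Let $B(\mathcal T)\subset JT(\mathcal T)^*$ be the closed span of the coordinate functionals. For the rooted dyadic tree we write simply $B$. This is the predual of the James tree space \cite{LS}, and it has the PCP \cite{BR}. Removing the root shows that $B\simeq\R\oplus B\oplus B$.

\begin{proof}[Proof of Theorem \ref{examples}(1)]
Let $\mathcal T$ be the tree in which every vertex has exactly one parent and two children. Its automorphism group $G$ is transitive on vertices, and acts isometrically on $JT(\mathcal T)$ and on its dual. We identify a functional with its values on the unit vectors.

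Let $r_t$ be the indicator function of the set consisting of $t$ and its ancestors. It is a functional of norm one, and it is not in $B(\mathcal T)$ because it is not in $c_0(\mathcal T)$. Any two vertices have a common ancestor, so $r_t-r_s$ is finitely supported. Hence, for a fixed vertex $o$, the space $X=B(\mathcal T)\oplus\R r_o$ is $G$-invariant and contains every $r_t$.

We check that $X\simeq B$. Orient the edges away from $o$ instead. For either orientation, every path is the disjoint union of at most two segments, so the two norms on $c_{00}(\mathcal T)$ are equivalent. With the new orientation, removing $o$ leaves three rooted dyadic trees. Thus $B(\mathcal T)\simeq\R\oplus B^3$ and $X\simeq\R^2\oplus B^3\simeq B$.

Return to the original orientation, and let $L_k(t)$ be the set of the $2^k$ descendants of $t$ in generation $k$. Singletons are segments, so $\|\mathbf 1_{L_k(t)}\|\le2^{k/2}$. We may therefore define
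\[
x_t=r_t+\sum_{k\ge1}2^{-k}\mathbf 1_{L_k(t)}\in X.
\]
We have $gx_t=x_{gt}$, so all the $x_t$ have the same norm in any $G$-invariant renorming. If $t'$ and $t''$ are the children of $t$, then $x_{t'}\ne x_{t''}$ and $x_t=(x_{t'}+x_{t''})/2$. So no such renorming is strictly convex.
\end{proof}

\subsection{A reflexive space}
As in Haydon's work on trees \cite{H}, we turn a norm into a monotone function on an ordered set. To obtain a reflexive space, we need an ordered set without infinite chains. Let $P=(\omega_1\times\omega_1)\setminus\{(0,0)\}$, with
\[
(\alpha,\beta)\prec(\alpha',\beta')\iff\alpha<\alpha'\text{ and }\beta>\beta'.
\]
An infinite chain in $P$ would yield a strictly decreasing sequence of ordinals, so there is none. Any two elements of $P$ are joined by a finite sequence of comparabilities, since $(\alpha,\beta)\prec(\alpha+1,0)$ for $\beta>0$, and $(0,1)\prec(\alpha,0)$ for $\alpha>0$.

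\begin{lemma}\label{poset}
Let $\theta:P\to\R$ be bounded, with $\theta(p)\le\theta(q)$ whenever $p\prec q$. Then $\theta(p)=\theta(q)$ for some $p\prec q$.
\end{lemma}

\begin{proof}
Recall that a monotone real function on $\omega_1$ is eventually constant. For $\alpha\ge1$, put
\[
a(\alpha)=\inf_\beta\theta(\alpha,\beta),\qquad b(\alpha)=\inf_\gamma\sup_{\beta\ge\gamma}\theta(\alpha,\beta).
\]
The infimum defining $b(\alpha)$ is attained at some $\gamma(\alpha)$. If $\alpha<\alpha'$, then $\sup_{\beta>\beta'}\theta(\alpha,\beta)\le\theta(\alpha',\beta')$ for each $\beta'$, so $a(\alpha)\le b(\alpha)\le a(\alpha')$. Consequently there are $\alpha_0\geq 1$ and $c$ with $a(\alpha)=b(\alpha)=c$ for all $\alpha\ge\alpha_0$. Then $\theta(\alpha,\beta)=c$ whenever $\alpha\ge\alpha_0$ and $\beta\ge\gamma(\alpha)$. Take $q=(\alpha_0+1,\gamma(\alpha_0+1))$ and $p=(\alpha_0,\beta)$, with $\beta$ larger than $\gamma(\alpha_0)$ and $\gamma(\alpha_0+1)$.
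\end{proof}

Starting from one vertex and attaching neighbours repeatedly, we build a connected acyclic graph $\Gamma$ and a labelling $\ell:\Gamma\to P$ with the following property. Each vertex $v$ has exactly $\aleph_0$ neighbours labelled $q$ for every $q$ such that $q\prec\ell(v)$ or $\ell(v)\prec q$, and it has no other neighbours. Then $\ell$ is onto and $|\Gamma|=\aleph_1$.

Let $G$ be the group of automorphisms of $\Gamma$ which preserve labels. Extending maps outwards from a vertex, one step at a time, we see that $G$ is transitive on the vertices with a given label. In the same way, the stabilizer of a vertex is transitive on its neighbours with a given label.

Write $v\le w$ if $v=w$ or the labels increase strictly along the path from $v$ to $w$. This is a partial order without infinite chains. Put
\[
D(w)=\{v\in\Gamma:v\le w\},\qquad x_w=\mathbf 1_{D(w)}\in\ell_\infty(\Gamma).
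\]

\begin{lemma}\label{wc}
The set $\{x_w:w\in\Gamma\}$ is relatively weakly compact in $\ell_\infty(\Gamma)$.
\end{lemma}

\begin{proof}
Each $D(w)$ is a connected subgraph of $\Gamma$. Suppose that $u\in D(v)\cap D(w)$, and let $m$ be the last common vertex of the paths from $u$ to $v$ and from $u$ to $w$. Along the path from $v$ to $w$, the labels decrease until $m$ and then increase. So $m$ does not depend on $u$, and $D(v)\cap D(w)=D(m)$.

Let $(w_n)$ be a sequence in $\Gamma$. We claim that, after passing to a subsequence, all the intersections $D(w_i)\cap D(w_j)$, $i<j$, are equal to one set $R$. By Ramsey's theorem, we may assume that they are all empty, in which case we are done, or all non-empty. In the second case write $D(w_i)\cap D(w_j)=D(m_{ij})$.

Let $i<j<k$. Three pairwise intersecting connected subgraphs of a tree have a common vertex, so there is $u\in D(w_i)\cap D(w_j)\cap D(w_k)$. Both $m_{ij}$ and $m_{ik}$ lie on the increasing path from $u$ to $w_i$, so they are comparable. Likewise $m_{ik}$ and $m_{jk}$ are comparable. By Ramsey's theorem for triples, we may assume that in each of these two comparisons the relation ($<$, $=$ or $>$) is independent of $i<j<k$. As there are no infinite chains, the first relation is equality, so $m_{ij}=m_i$ depends only on $i$. For the same reason all the $m_i$ are equal. This proves the claim.

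The vectors $x_{w_n}-\mathbf 1_R$ are indicator functions of pairwise disjoint sets, so they tend weakly to $0$ in $\ell_\infty(\Gamma)$. The Eberlein-\v Smulian theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(2)]
By Lemma \ref{wc} and Krein's theorem, the closed absolutely convex hull $K$ of the $x_w$ is weakly compact. Let $\|\cdot\|_n$ be the gauge of $2^nK+2^{-n}B_{\ell_\infty(\Gamma)}$. By the theorem of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}, the space
\[
\Big\{y\in\ell_\infty(\Gamma):\|y\|:=\Big(\sum_{n\ge1}\|y\|_n^2\Big)^{1/2}<\infty\Big\}
\]
is reflexive, embeds continuously in $\ell_\infty(\Gamma)$, and contains $K$ in its unit ball. Let $X$ be the closed span of the $x_w$ in this space. The $x_w$ are $1$-separated in $\ell_\infty(\Gamma)$, so $X$ has density $\aleph_1$. Since $gx_w=x_{gw}$, the group $G$ preserves $K$ and acts on $X$ by isometries. By reflexivity, a bounded sequence in $X$ which converges pointwise on $\Gamma$ to an element of $X$ converges weakly to it.

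Let $\triple\cdot$ be a $G$-invariant renorming of $X$. Then $\theta(\ell(v))=\triple{x_v}$ defines a bounded positive function $\theta$ on $P$. Given $p\prec q$, choose a vertex $v$ labelled $p$ and distinct neighbours $w_1,w_2,\dots$ of $v$ labelled $q$. For each $u\in\Gamma$, the path from $u$ to $w_n$ passes through $v$ for all but at most one $n$. When it does, $u\le w_n$ if and only if $u\le v$. Hence $x_{w_n}\to x_v$ pointwise, and so weakly. It follows that $\theta(p)\le\theta(q)$.

By Lemma \ref{poset}, we can choose $p\prec q$ above with $\theta(p)=\theta(q)$. Then $x_{w_n}\to x_v$ weakly and $\triple{x_{w_n}}=\triple{x_v}$, while $\|x_{w_n}-x_v\|_\infty=1$. So $\triple\cdot$ is not Kadec.

The midpoints $(x_v+x_{w_n})/2$ lie in one orbit of the stabilizer of $v$, so they all have the same norm. They converge weakly to $x_v$, so this norm is at least $\triple{x_v}=\triple{x_{w_n}}$. Hence $\triple\cdot$ is not strictly convex.
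\end{proof}

\section{Questions and comments}

By Theorem \ref{discrete} and Remark \ref{finiterank}, the groups sought in \cite[Question 8.4]{AFGR} exist on a Banach space exactly when it contains $c_0$. As explained after that question, the negative answer for reflexive spaces combines with \cite[Theorem 6.9]{FR} to describe the isometries of separable reflexive complex hereditarily indecomposable spaces. Such a space has an isometry invariant decomposition $F\oplus H$, with $F$ finite-dimensional, such that every isometry acts on $H$ as a scalar.

\begin{remark}
It is recorded in \cite[Remark 2.4]{AFGR} as an open question whether light groups are orbitwise light. They need not be. Let $T$ and $x_0$ be given by Proposition \ref{c0} for the space $c_0$, let $S$ be the shift on $\ell_2(\Z)$, and let $G$ be generated by $T\oplus S$ on $c_0\oplus\ell_2(\Z)$. The second summand makes $G$ WOT-discrete, hence light. But the weak and norm topologies differ on the orbit of $(x_0,0)$.

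Moreover, $\sup_{k\ne0}\langle S^kv,v\rangle<\|v\|^2$ for every $v\ne0$ in $\ell_2(\Z)$. So each $(y,v)$ with $v\neq0$ forms by itself a slice of its orbit, and Theorem \ref{best} gives a $G$-invariant norm which is LUR on a dense subset of its sphere. The first assertion of \cite[Remark 2.4]{AFGR} therefore needs more than a norm which is LUR on a dense set; it holds for norms which are LUR everywhere.
\end{remark}

Theorem \ref{converse} shows that the PCP does not characterize the spaces on which all bounded groups are light. We have no intrinsic description of this class, and we close with two more specific questions. The first asks for a renorming version of Megrelishvili's theorem. By Theorem \ref{best}, it amounts to deciding whether $x$ is always a point of continuity of $C(x)$.

\begin{ques}
Does every separable space with the PCP have an isometry invariant Kadec renorming?
\end{ques}

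The second is suggested by the fact that the group in Theorem \ref{examples}(2) is uncountable.

\begin{ques}
Suppose that $X$ has an LUR renorming and that $G\leqslant\GL(X)$ is a countable bounded group with dentable orbits. Does $X$ have a $G$-invariant LUR renorming?
\end{ques}

\end{document}
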